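\documentclass[a4paper,10pt,onecolumn,conference]{ieeeconf}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\DeclareMathOperator{\tanc}{tanc}
\DeclareMathOperator{\tanhc}{tanhc}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\Tr}{Tr}
\def\mR{\mathbb{R}}\def\mC{\mathbb{C}}
\def\rT{\mathrm{T}}\def\re{\mathrm{e}}\def\rd{\mathrm{d}}
\def\bE{\mathbf{E}}\def\bM{\mathbf{M}}\def\bJ{\mathbf{J}}\def\be{\mathbf{e}}
\def\cL{\mathcal{L}}\def\cH{\mathcal{H}}\def\cP{\mathcal{P}}\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}\def\cI{\mathcal{I}}\def\cU{\mathcal{U}}\def\cG{\mathcal{G}}\def\cR{\mathcal{R}}
\def\sA{\mathsf{A}}\def\sC{\mathsf{C}}\def\sH{\mathsf{H}}
\def\bra{\langle}\def\ket{\rangle}\def\ox{\otimes}\def\eps{\varepsilon}

\title{\LARGE\bf Girsanov Type Representation, Exact Risk Sensitivity Thresholds and Large Deviations for Linear Quantum Stochastic Systems}
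\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
This paper deals with quadratic-exponential functionals (QEFs) of open quantum harmonic oscillators and the exact range of the risk sensitivity parameter in which they are finite. The Girsanov type representation of the QEF is extended to degenerate commutator kernels and all real values of the parameter, with no moment assumptions on the quantum state. For the invariant Gaussian state, this gives a necessary and sufficient condition for finiteness. We prove that, as the time horizon grows, the finiteness threshold converges to a limit specified by two half-line operators. Below this limit, the logarithm of the QEF has a two-term asymptotic expansion. The limit can be smaller, by an arbitrarily large factor, than the frequency-domain threshold used in the literature: a cascade of two cavities disproves the existing theorem on the QEF growth rate in its stated range. We also establish a full large deviation principle for the quadratic cost and bracket the correct threshold by finite-dimensional matrix tests.
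\end{abstract}

\section{\bf Introduction}

Risk-sensitive criteria for linear quantum stochastic systems penalise rare large excursions of the system variables. One such criterion is the quadratic-exponential functional (QEF) $\Xi_T(\theta)=\bE\re^{\theta Q_T/2}$, where $Q_T$ is the integral over $[0,T]$ of a positive semi-definite quadratic form in the variables of an open quantum harmonic oscillator (OQHO). It provides upper bounds on the tail probabilities of $Q_T$ \cite{multi} and on worst-case mean square costs under relative entropy uncertainty \cite{robust}. These bounds are optimised over the risk sensitivity parameter $\theta$, and so they depend on knowing where the QEF is finite.

Building on the parameter randomisation of \cite{param}, Vladimirov, Petersen and James \cite{girsanov} obtained a Girsanov type representation of the QEF for $\theta>0$. In the invariant Gaussian state, it yields a Fredholm determinant formula under a spectral radius condition. The representation was carried over to more general quantum processes in \cite{gauss}; see \cite{bounds} for a one-point version. In these works, the commutator operator has no zero eigenvalues.

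The growth rate $\Upsilon(\theta)=\lim_{T\to+\infty}\frac1T\ln\Xi_T(\theta)$ was expressed in \cite[Theorem~1]{freq} through the Fourier transforms $\Phi$, $\Psi$ of the real covariance and commutator kernels. That theorem asserts the resulting finite value of the limit for every $\theta>0$ such that
\begin{equation}\label{old}
\theta\sup_{\lambda\in\mR}\lambda_{\max}\big(\Phi(\lambda)\tanc(\theta\Psi(\lambda))\big)<1,
\end{equation}
where $\tanc z:=\frac{\tan z}{z}$. The rate formula was extended in \cite{gauss} and underlies the state-space computations of \cite{state} and the coherent control design of \cite{coherent}. Its derivation in \cite{freq} treats (\ref{old}) as the frequency-domain form of the finite-horizon spectral radius condition.

The present paper shows that these two conditions differ, even asymptotically, and finds the correct one. We first prove the Girsanov type representation for an arbitrary commutator kernel of an OQHO and every real $\theta$, as an equality in $(0,+\infty]$. It can therefore also be used to prove that the QEF is infinite. In the Gaussian case, the exact finiteness threshold $\theta_T$ converges to a number $\theta_c$ which takes the two ends of the time interval into account. For $\theta<\theta_c$, we obtain
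$$
\ln\Xi_T(\theta)=T\Upsilon(\theta)+\kappa(\theta)+O(\re^{-c\sqrt T}),
$$
whereas for $\theta>\theta_c$, the QEF is infinite at all large horizons. There are two-mode oscillators satisfying every assumption of \cite{girsanov,freq} for which $\theta_c<2.2$, although (\ref{old}) holds on an arbitrarily long interval. We also replace the earlier one-sided tail bounds with a full large deviation principle (LDP). Its rate function has an affine branch when $\theta_c$ is below the frequency-domain threshold.

Several of our tools have classical predecessors. Products of Toeplitz matrices can have eigenvalues outside the range of their symbol, and these affect the large deviations of Gaussian quadratic forms \cite{BGR,BBB}. We adapt the localisation to the endpoints \cite{BBB,BS}, the trace calculation behind the Kac--Widom expansions \cite{Kac,Widom}, and the horizon-dependent change of measure \cite{BD,BGR}. The classical LDP proofs write the cost as a weighted sum of independent $\chi^2$ variables, which is not available for $Q_T$. Its role is played here by a strip in which the Fredholm determinant has only real zeros.

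The material is arranged as follows. Section~\ref{sec:sys} describes the oscillators and the cost. Section~\ref{sec:gir} proves the representation, and Section~\ref{sec:gauss} applies it to the invariant state. Section~\ref{sec:half} finds the limiting threshold and the asymptotic expansion. Section~\ref{sec:ldp} establishes the LDP. Section~\ref{sec:ex} gives the counterexample. Section~\ref{sec:comp} reduces the threshold computation to matrix problems. Section~\ref{sec:conc} concludes, and the Appendix proves a randomisation identity for finitely many variables.

\section{\bf Oscillator model and quadratic cost}\label{sec:sys}

Let $W$ be a quantum Wiener process of even dimension $m$ on a symmetric Fock space \cite{P}, with $[W(s),W(t)^\rT]=2i\min(s,t)J$, where $J:=\bJ\ox I_{m/2}$ and $\bJ:=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. The $n$ system variables $X$ of the OQHO satisfy the Weyl form of the canonical commutation relations (CCRs) $[X,X^\rT]=2i\Theta$ with a nonsingular real matrix $\Theta=-\Theta^\rT$. They evolve according to
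\begin{equation}\label{dX}
\rd X=AX\rd t+B\rd W,\qquad A\Theta+\Theta A^\rT+BJB^\rT=0.
\end{equation}
Any real matrices $A$, $B$ satisfying the second equality are realised by a quadratic Hamiltonian and linear coupling operators \cite{JNP}. We penalise the process $Y:=CX$, where $C\in\mR^{\nu\times n}$ is arbitrary. The setting of \cite{girsanov,freq} corresponds to a Hurwitz matrix $A$ and
\begin{equation}\label{nondeg}
\nu=n,\qquad \det C\ne0,\qquad \det(BJB^\rT)\ne0.
\end{equation}
We do not assume (\ref{nondeg}). By \cite{multi}, $[Y(s),Y(t)^\rT]=2i\Lambda(s-t)$, where
\begin{equation}\label{Lam}
\Lambda(\tau)=C\re^{\tau A}\Theta C^\rT=-\Lambda(-\tau)^\rT,\qquad \tau\geqslant0.
\end{equation}
The integral operator $\cL$ on $L^2([0,T],\mC^\nu)$ with the kernel $\Lambda(s-t)$ is real, skew self-adjoint and Hilbert--Schmidt.

Since infinite expectations will occur, the operators involved need precise definitions. For $w=(a,b)\in\mR^n\oplus L^2([0,T],\mR^m)$, let $V(w):=a^\rT X(0)+\int_0^Tb^\rT\rd W$. We use the following standard properties of these self-adjoint operators \cite{F,P}. The Weyl operator $\re^{iV(w)}$ is strongly continuous in $w$. There is a common core $\mathfrak D$, spanned by tensor products of Schwartz vectors and exponential vectors, and $V(w)\phi$ is linear and continuous in $w$ for $\phi\in\mathfrak D$.

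Solving (\ref{dX}) gives, for $f\in L^2([0,T],\mR^\nu)$,
$$
Y(f):=\int_0^Tf^\rT Y\rd t=V(\cU f),\qquad \cU f:=(u(0),B^\rT u),\qquad u(s):=\int_s^T\re^{(t-s)A^\rT}C^\rT f(t)\rd t,
$$
where $\cU$ is a Hilbert--Schmidt operator. These variables satisfy $[Y(f),Y(g)]=2i\bra f,\cL g\ket$ in the Weyl form. The cost $Q_T=\int_0^TY^\rT Y\rd t$ is understood as the self-adjoint operator of the closed nonnegative form
\begin{equation}\label{form}
\psi\mapsto\sum_{j=1}^{+\infty}\|Y(e_j)\psi\|^2,
\end{equation}
where $(e_j)$ is a real orthonormal basis. By Parseval's identity, (\ref{form}) equals $\int_0^T\sum_k\|Y_k(t)\psi\|^2\rd t<+\infty$ on $\mathfrak D$.

The form does not depend on the basis. Indeed, if (\ref{form}) is finite, then $\sum_j\bra e_j,f\ket Y(e_j)\psi$ converges to a vector $\chi$ with $\bra\chi,\phi\ket=\bra\psi,Y(f)\phi\ket$ for all $\phi\in\mathfrak D$. Hence $Y(f)\psi=\chi$, and (\ref{form}) is the squared Hilbert--Schmidt norm of $f\mapsto Y(f)\psi$.

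For a system-field density operator $\rho$, the expectation $\bE$ of a function of a self-adjoint operator is its integral over the spectral distribution of that operator in the state $\rho$. In particular,
$$
\Xi_T(\theta):=\bE\re^{\frac\theta2Q_T}\in(0,+\infty],\qquad\theta\in\mR.
$$

\section{\bf Girsanov type representation with a degenerate commutator kernel}\label{sec:gir}

Choose a real orthonormal basis $(e_j)$ made of blocks of two kinds. A block is either a pair $(\varphi,\psi)$ with $\cL\psi=\omega\varphi$, $\cL\varphi=-\omega\psi$ and $\omega>0$, or a single vector in $\ker\cL$, for which we put $\omega:=0$. With $\tanhc z:=\frac{\tanh z}{z}$, let
\begin{equation}\label{K}
\cH:=i\cL,\qquad \cK:=\tanc(\theta\cL)=\tanhc(\theta\cH).
\end{equation}
The operator $\cK$ acts on each block as multiplication by $\tanhc(\theta\omega)\in(0,1]$. Let $\gamma_j$ be independent standard normal random variables, with $\bM$ the expectation over them. The Gaussian process $Z(t):=\sum_j\gamma_j\int_0^t(\sqrt{\cK}e_j)(s)\rd s$ has the incremental covariance operator $\cK$. We define
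\begin{equation}\label{Sigma}
\Sigma:=\int_0^TY^\rT\rd Z:=V\Big(\sum_{j=1}^{+\infty}\gamma_j\,\cU\sqrt{\cK}e_j\Big),
\end{equation}
where the series converges almost surely because $\cU$ is Hilbert--Schmidt. For $\theta>0$ and $\ker\cL=\{0\}$, the following formula is that of \cite{girsanov,gauss}.

\begin{thm}\label{th:gir}
For any OQHO (\ref{dX}), any matrix $C$, any state $\rho$ and any $\theta\in\mR$,
\begin{equation}\label{gir}
\Xi_T(\theta)=\frac{\bM\bE\,\re^{\sqrt\theta\int_0^TY^\rT\rd Z}}{\sqrt{\det\cos(\theta\cL)}}
\end{equation}
as an equality in $(0,+\infty]$, where $\sqrt\theta:=i\sqrt{|\theta|}$ for $\theta<0$.\hfill$\square$
\end{thm}
\begin{proof}
For a pair, $Y(\varphi)=\sqrt{2\omega}\,\xi$ and $Y(\psi)=\sqrt{2\omega}\,\eta$ with $[\xi,\eta]=i$, so that its contribution to (\ref{form}) is the form of $2\omega(\xi^2+\eta^2)$. A null vector $e$ contributes the form of $Y(e)^2$. The Weyl operators of different blocks commute. Therefore, these contributions have a joint spectral measure, and $Q_T$ is their sum.

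Let $Q^{(N)}$ and $\Sigma_N$ be the parts of $Q_T$ and $\Sigma$ coming from the first $N$ blocks. Lemma~\ref{lem:rand} of the Appendix gives
\begin{equation}\label{girN}
\bE\re^{\frac\theta2Q^{(N)}}\prod_{k=1}^N\cosh(\theta\omega_k)=\bM\bE\re^{\sqrt\theta\Sigma_N}.
\end{equation}
Since $\sum_k\omega_k^2<+\infty$, the left-hand side tends to $\Xi_T(\theta)\sqrt{\det\cos(\theta\cL)}$, by monotone convergence if $\theta>0$ and bounded convergence otherwise.

Strong continuity of the Weyl operators implies that, almost surely, $\bE\re^{is\Sigma_N}\to\bE\re^{is\Sigma}$ for all $s\in\mR$. For $\theta\leqslant0$, bounded convergence now proves (\ref{gir}). For $\theta>0$, the same fact shows that the spectral distributions of $\Sigma_N$ converge weakly to that of $\Sigma$, and Fatou's lemma yields
$$
\bM\bE\re^{\sqrt\theta\Sigma}\leqslant\lim_{N\to+\infty}\bM\bE\re^{\sqrt\theta\Sigma_N}.
$$
Conversely, $\Sigma_N$ and the remainder $\Sigma-\Sigma_N$ have commuting spectral measures. Reversing the signs of the $\gamma_j$ in the remainder preserves the law of the whole sequence, whence
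$$
\bM\bE\re^{\sqrt\theta\Sigma}=\bM\bE\big(\re^{\sqrt\theta\Sigma_N}\cosh(\sqrt\theta(\Sigma-\Sigma_N))\big)\geqslant\bM\bE\re^{\sqrt\theta\Sigma_N}.
$$
The two inequalities complete the proof.
\end{proof}

\section{\bf Finiteness domain in the invariant Gaussian state}\label{sec:gauss}

From now on, $A$ is Hurwitz, the input fields are in the vacuum state, and the oscillator is in its invariant state. Then $Y(f)$ is Gaussian with zero mean and variance $\bra f,\cP f\ket$ \cite{multi}, where $\cP$ has the kernel $P(s-t)$ given by
\begin{equation}\label{Pk}
P(\tau)=C\re^{\tau A}P_0C^\rT=P(-\tau)^\rT,\quad\tau\geqslant0,\qquad AP_0+P_0A^\rT+BB^\rT=0.
\end{equation}
The Fourier transforms of $P$ and $\Lambda$ are $\Phi=FF^*$ and $\Psi=FJF^*$, with $F:=C(i\lambda I_n-A)^{-1}B$. We exclude the trivial case $F\equiv0$ and put $h:=\sup_\lambda\|\Phi(\lambda)\|=\|F\|_\infty^2$.

For an interval $\Delta\subset\mR$, let $\cP_\Delta$ and $\cH_\Delta$ be the operators with the kernels $P(s-t)$ and $i\Lambda(s-t)$ on $\Delta^2$, extended by zero to $L^2(\mR,\mC^\nu)$ when convenient. The subscripts $T$, $+$, $-$ stand for $[0,T]$, $[0,+\infty)$, $(-\infty,0]$. Since $\Phi\pm i\Psi=F(I_m\pm iJ)F^*\succcurlyeq0$,
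\begin{equation}\label{norms}
\pm\cH_\Delta\preccurlyeq\cP_\Delta\preccurlyeq h\cI,\qquad
\|\cH_T\|_1\leqslant\|\cP_T\|_1=T\Tr P(0),\qquad
\Tr|\Psi|\leqslant\Tr\Phi.
\end{equation}
Here, $\cI$ is the identity operator, $\|\cdot\|_1$ is the trace norm, and $|\Psi|:=\sqrt{\Psi^*\Psi}$. With $\cK_\Delta:=\tanhc(\theta\cH_\Delta)$, define $\cM_\Delta:=\theta\sqrt{\cK_\Delta}\cP_\Delta\sqrt{\cK_\Delta}$ and, for $\theta\geqslant0$,
\begin{equation}\label{r}
r_\Delta(\theta):=\|\cM_\Delta\|=\theta\big\|\sqrt{\cP_\Delta}\cK_\Delta\sqrt{\cP_\Delta}\big\|,\qquad
\theta_\Delta:=\sup\{\theta\geqslant0:\ r_\Delta(\theta)<1\}.
\end{equation}

The function $r_\Delta$ is continuous, and $0<r_\Delta(\theta)\leqslant\theta h$ for $\theta>0$. Since $\partial_\theta\ln\frac{\tanh(\theta x)}{x}=\frac{2x}{\sinh(2\theta x)}$ decreases in $|x|$, we have $r_\Delta(\theta')\geqslant\frac{\tanh(\theta'h)}{\tanh(\theta h)}r_\Delta(\theta)$ for $\theta'>\theta>0$. Thus $r_\Delta$ is strictly increasing, and $\theta_\Delta\in[1/h,+\infty]$. By the Plancherel theorem, $r_\mR(\theta)$ is the left-hand side of (\ref{old}), so that (\ref{old}) means $\theta<\theta_\mR$.

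In view of (\ref{norms}), the Fredholm determinant \cite{Simon}
\begin{equation}\label{D}
D_T(\theta):=\det\big(\cos(\theta\cL)-\theta\cP_T\sinc(\theta\cL)\big),\qquad\sinc z:=\tfrac{\sin z}{z},
\end{equation}
is an entire function of $\theta$. It satisfies
\begin{equation}\label{Dbound}
D_T(0)=1,\qquad|D_T(\theta)|\leqslant\exp\big(2|\theta|\re^{|\theta|h}\,T\Tr P(0)\big),
\end{equation}
because $|\det(\cI+\mathcal A)|\leqslant\re^{\|\mathcal A\|_1}$.

\begin{thm}\label{th:det}
For real $\theta<\theta_T$, we have $D_T(\theta)>0$ and $\Xi_T(\theta)=D_T(\theta)^{-1/2}$. For $\theta\geqslant\theta_T$, we have $\Xi_T(\theta)=+\infty$.\hfill$\square$
\end{thm}
\begin{proof}
Let $M_N$ be the matrix of the compression of $\cM_T$ to the first $N$ blocks, and let $\gamma$ be the corresponding vector of the $\gamma_j$. The right-hand side of (\ref{girN}) is $\bM\re^{\frac12\gamma^\rT M_N\gamma}$. This equals $\det(I-M_N)^{-1/2}$ if $M_N\prec I$ and is infinite otherwise. The compressions converge to $\cM_T$ in the trace norm.

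If $\theta<\theta_T$, then $\cI-\cM_T$ is positive definite and invertible, and the limit is $\det(\cI-\cM_T)^{-1/2}$. The formula follows from
\begin{equation}\label{Dfact}
D_T(\theta)=\det(\cI-\cM_T)\det\cosh(\theta\cH_T).
\end{equation}
If $\theta\geqslant\theta_T$, then $M_N\succcurlyeq0$ and $\|M_N\|\to r_T(\theta)\geqslant1$. Each expectation is either infinite or at least $(1-\|M_N\|)^{-1/2}$, so the limit is infinite.
\end{proof}

The large deviation analysis will use the following property of the determinant.

\begin{lem}\label{lem:strip}
For every $T>0$, the zeros of $D_T$ in the strip $|\mathrm{Im}\,\theta|<\frac{\pi}{2h}$ are real and not smaller than $\theta_T$.\hfill$\square$
\end{lem}
\begin{proof}
Let $D_T(\theta)=0$ and $s(x):=\frac{\sinh(\theta x)}{x}$. There exists $f\ne0$ with $\cosh(\theta\cH_T)f=\cP_Ts(\cH_T)f$. Hence, the number $\bra s(\cH_T)f,\cosh(\theta\cH_T)f\ket$ is real. For real $x$,
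$$
2\,\overline{\sinh(\theta x)}\cosh(\theta x)=\sinh(2x\,\mathrm{Re}\,\theta)-i\sin(2x\,\mathrm{Im}\,\theta).
$$
The spectral measure $\mu_f$ of $\cH_T$ at $f$ therefore satisfies $\int_{[-h,h]}\frac{\sin(2x\,\mathrm{Im}\,\theta)}{2x}\mu_f(\rd x)=0$. If $0<|\mathrm{Im}\,\theta|<\frac\pi{2h}$, the integrand is nonzero and of one sign, which is a contradiction. Real zeros below $\theta_T$ are excluded by Theorem~\ref{th:det}.
\end{proof}

\section{\bf Half-line operators and infinite-horizon asymptotics}\label{sec:half}

In the commutative case, $\cM_\Delta=\theta\cP_\Delta$ is a compression of $\cM_\mR$, so that $r_\Delta\leqslant r_\mR$. In the quantum case, the function $\tanhc$ is applied after the commutator kernel has been truncated, and this inequality can fail. The relevant threshold is
\begin{equation}\label{thc}
\theta_c:=\min(\theta_+,\theta_-).
\end{equation}

\begin{thm}\label{th:lim}
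For every $\theta>0$,
\begin{equation}\label{rlim}
\lim_{T\to+\infty}r_T(\theta)=\max(r_+(\theta),r_-(\theta)),\qquad r_\pm(\theta)\geqslant r_\mR(\theta).
\end{equation}
Consequently, $\lim_{T\to+\infty}\theta_T=\theta_c\in[1/h,\theta_\mR]$. If $\theta>\theta_c$, then $\Xi_T(\theta)=+\infty$ for all sufficiently large $T$.\hfill$\square$
\end{thm}
\begin{proof}
If intervals $\Delta_k$ increase to $\Delta$, then $\cP_{\Delta_k}$ and $\cH_{\Delta_k}$ are uniformly bounded and converge strongly to $\cP_\Delta$ and $\cH_\Delta$. Hence $\cM_{\Delta_k}\to\cM_\Delta$ strongly, and $r_\Delta\leqslant\liminf_kr_{\Delta_k}$. Since $r_\Delta$ is invariant under translations of $\Delta$, it follows that $r_\mR\leqslant r_\pm\leqslant\liminf_Tr_T$.

For the opposite bound, fix $\eps>0$. In the definition of $\cM_\Delta$, replace $\sqrt{\tanhc(\theta x)}$ with a real polynomial which is uniformly close to it on $[-h,h]$. Then cut off the kernels $P$, $\Lambda$ outside a large symmetric interval. By Young's inequality, this gives self-adjoint operators $\widetilde\cM_\Delta$ with $\|\widetilde\cM_\Delta-\cM_\Delta\|\leqslant\eps$ for all $\Delta$. They have a finite range $R$, independent of $\Delta$: the function $\widetilde\cM_\Delta f$ is supported in the $R$-neighbourhood of the support of $f$ and depends only on the part of $\Delta$ in that neighbourhood.

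Let $T>4R$, and let $f$ be a unit vector supported in $[0,T]$. Cut $f$ into pieces $f_j$ at the points of $s+\frac T2\mathbb Z$, and let $E_s$ be the $R$-neighbourhood of these points. The average of $\int_{E_s}|f|^2$ over $s\in[0,\frac T2]$ is $\frac{4R}T$, so we can choose $s$ for which this integral is at most $\frac{4R}T$. Only adjacent pieces interact, and only through their restrictions to $E_s$. Therefore,
$$
\bra f,\widetilde\cM_Tf\ket\leqslant\sum_j\bra f_j,\widetilde\cM_Tf_j\ket+\tfrac{4R}{T}(\theta h+\eps).
$$
Each piece is at a distance of at least $\frac T4>R$ from one of the endpoints $0$, $T$. In its term, $[0,T]$ can thus be replaced with $(-\infty,T]$ or $[0,+\infty)$. Since $\sum_j\|f_j\|^2=1$, we obtain
$$
r_T\leqslant\max(r_+,r_-)+2\eps+\tfrac{4R}T(\theta h+\eps),
$$
which proves (\ref{rlim}). By strict monotonicity, the limit in (\ref{rlim}) is below $1$ for $\theta<\theta_c$ and above $1$ for $\theta>\theta_c$. Hence $\theta_T\to\theta_c$, and Theorem~\ref{th:det} gives the last assertion.
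\end{proof}

For $\theta<\theta_\mR$, we henceforth use $\Upsilon$ to denote the frequency-domain expression of \cite{freq}:
\begin{equation}\label{Ups}
\Upsilon(\theta):=-\frac1{4\pi}\int_\mR\ln\det\big(\cos(\theta\Psi)-\theta\Phi\sinc(\theta\Psi)\big)\rd\lambda.
\end{equation}
The next theorem shows that it is the growth rate for $\theta<\theta_c$ and provides the following term.

\begin{thm}\label{th:exp}
For every real $\theta<\theta_c$, there exist $\kappa(\theta)\in\mR$ and $c>0$ such that
\begin{equation}\label{exp}
\ln\Xi_T(\theta)=T\Upsilon(\theta)+\kappa(\theta)+O(\re^{-c\sqrt T}),\qquad T\to+\infty.
\end{equation}
\hfill$\square$
\end{thm}
\begin{proof}
By Theorem~\ref{th:lim} (and trivially for $\theta\leqslant0$), the spectra of $\cM_\mR$ and $\cM_T$ lie in $[-|\theta|h,1-\delta]$ for some $\delta>0$ and all large $T$. Put
$$
\phi(x):=-\frac{\ln(1-x)}x=\int_0^1\frac{\rd u}{1-ux},\qquad\chi(x):=\frac{\ln\cosh(\theta x)}{x}.
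$$
Theorem~\ref{th:det} and (\ref{Dfact}) give
\begin{equation}\label{trace}
2\ln\Xi_T(\theta)=\Tr\big(\theta\cP_T\sqrt{\cK_T}\,\phi(\cM_T)\sqrt{\cK_T}-\cH_T\chi(\cH_T)\big).
\end{equation}
The same expression, with $(\cP_T,\cH_T)$ replaced by $(\Phi,i\Psi)$ and integrated against $\frac{\rd\lambda}{2\pi}$, equals $2\Upsilon(\theta)$.

The functions $\sqrt{\tanhc(\theta x)}$ and $\chi$ are holomorphic near $[-h,h]$, and $\phi$ is holomorphic near $[-|\theta|h-1,1-\frac\delta2]$. Their Chebyshev partial sums of degree $d$ have exponentially small errors on these segments and coefficients of size $\re^{O(d)}$. Substitute these sums into (\ref{trace}), including inside $\cM_T$. The result is a noncommutative polynomial $p_d(\cP_T,\cH_T)$ without a constant term. Its degree is $O(d^2)$, and the moduli of its coefficients sum to $\re^{O(d^2)}$.

For large $d$, the self-adjoint approximation of $\cM_T$ has its spectrum in the second segment. By the resolvent identity and the integral formula for $\phi$, the map $\cM\mapsto\phi(\cM)$ is Lipschitz on such operators. The factors multiplying the leading $\cP_T$ and $\cH_T$ in (\ref{trace}) are thus approximated exponentially well in the operator norm, uniformly in $T$. The same holds for the symbols, uniformly in $\lambda$. By (\ref{norms}),
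\begin{equation}\label{appr}
|2\ln\Xi_T-\Tr p_d(\cP_T,\cH_T)|\leqslant c_1T\re^{-c_2d},\qquad|2\Upsilon-a_d|\leqslant c_1\re^{-c_2d},
\end{equation}
where $a_d:=\frac1{2\pi}\int_\mR\Tr p_d(\Phi,i\Psi)\rd\lambda$. Here and below, the constants $c_j>0$ do not depend on $d$ or $T$.

Consider a monomial whose factors have kernels $k_0,\ldots,k_N\in\{P,i\Lambda\}$. Its trace is a cyclic integral over $t_0,\ldots,t_N\in[0,T]$. In terms of the differences $\tau_j:=t_j-t_{j+1}$ for $1\leqslant j\leqslant N$, with $t_{N+1}:=t_0$, it equals
$$
\int_{\mR^N}g(\tau)(T-\ell(\tau))_+\rd\tau,\qquad g(\tau):=\Tr\big(k_0(-\tau_1-\cdots-\tau_N)k_1(\tau_1)\cdots k_N(\tau_N)\big),
$$
where $\ell(\tau):=\max_jt_j-\min_jt_j\leqslant\sum_j|\tau_j|$. For $N=0$, this is $T\Tr k_0(0)$.

Now, $(T-\ell)_+=T-\ell+(\ell-T)_+$. By Fourier inversion, $\int g$ is the contribution of the monomial to $a_d$, while $\int g\ell$ does not depend on $T$. Since $A$ is Hurwitz, the kernels are $O(\re^{-2\alpha|\tau|})$ for some $\alpha>0$. As $(\ell-T)_+\leqslant\alpha^{-1}\re^{\alpha(\ell-T)}$, the remaining integral is at most $c_3^{N+1}\re^{-\alpha T}$ in modulus. Summation over the monomials and (\ref{appr}) show that $G(T):=2(\ln\Xi_T-T\Upsilon)$ satisfies
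$$
|G(T)-b_d|\leqslant2c_1T\re^{-c_2d}+\re^{c_4d^2-\alpha T}
$$
for all large $d$ and $T$, with $b_d$ independent of $T$.

Take $d:=\lfloor\sqrt{\alpha T/(2c_4)}\rfloor$ and use this bound at $T$ and at $T'\in[T,2T]$. This gives $G(T')-G(T)=O(\re^{-c\sqrt T})$ uniformly in $T'$, for some $c>0$. Summing over the intervals $[2^kT,2^{k+1}T]$ proves that $G$ has a limit $2\kappa(\theta)$, with the remainder in (\ref{exp}).
\end{proof}

\section{\bf Large deviations of the quadratic cost}\label{sec:ldp}

Let $\pi_T$ be the spectral distribution of $\frac1{2T}Q_T$, so that $\Xi_T(\theta)=\int\re^{T\theta y}\pi_T(\rd y)$. Define
\begin{equation}\label{rate}
\cR(x):=\sup_{\theta<\theta_c}(\theta x-\Upsilon(\theta)),\qquad x_0:=\frac1{4\pi}\int_\mR\Tr|\Psi(\lambda)|\rd\lambda.
\end{equation}
If $\theta_c<\theta_\mR$, then $\Upsilon$ is smooth at $\theta_c$, and the G\"artner--Ellis theorem \cite{DZ} gives no lower bound beyond $\Upsilon'(\theta_c)$. Lemma~\ref{lem:strip} allows us to cover this range as well.

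\begin{thm}\label{th:ldp}
The measures $\pi_T$ satisfy the LDP with speed $T$ and rate function $\cR$. That is, for all closed sets $E$ and open sets $O$ in $\mR$,
$$
\limsup_{T\to+\infty}\tfrac1T\ln\pi_T(E)\leqslant-\inf_E\cR,\qquad\liminf_{T\to+\infty}\tfrac1T\ln\pi_T(O)\geqslant-\inf_O\cR.
$$
Moreover, $\cR(x)=+\infty$ for $x<x_0$. If $\theta_c<\theta_\mR$, then $\cR(x)=\theta_cx-\Upsilon(\theta_c)$ for all $x\geqslant\Upsilon'(\theta_c)$.\hfill$\square$
\end{thm}
\begin{proof}
By Theorem~\ref{th:exp}, $\Upsilon$ is convex on $(-\infty,\theta_c)$, which gives the affine branch. The upper bound follows from the same theorem and Chernoff's inequality on the two sides of $\Upsilon'(0)$.

For $\theta<0$, the logarithm in (\ref{Ups}) exceeds $\Tr\ln\cosh(\theta|\Psi|)$ by a quantity between $0$ and $\ln\det(I_\nu+|\theta|\Phi)$. Dominated convergence yields $\Upsilon(\theta)/\theta\to x_0$ as $\theta\to-\infty$. Hence $\cR(x)=+\infty$ for $x<x_0$.

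Suppose $\theta_c=+\infty$. Then $\theta_\mR=+\infty$, so that $\Phi\preccurlyeq|\Psi|\coth(\theta|\Psi|)$ for all $\theta>0$, and hence $\Phi\preccurlyeq|\Psi|$. By (\ref{norms}), $\Phi=|\Psi|$, which implies $\Upsilon(\theta)=x_0\theta$. Thus $\cR$ is infinite except at $x_0$, and the lower bound follows from the upper bound.

Now let $\theta_c<+\infty$. Since $\cR(x)\leqslant\cR(x_0)+\theta_c(x-x_0)$ for $x>x_0$, it suffices to prove the lower bound for neighbourhoods of a point $x>x_0$. Fix $\vartheta_0<0$ with $\Upsilon(\vartheta_0)/\vartheta_0<x$. The convex function $L_T:=\ln\Xi_T$ satisfies $L_T'(\vartheta_0)\leqslant L_T(\vartheta_0)/\vartheta_0<Tx$ for large $T$. Also, $\theta_T$ is finite for large $T$, and $L_T(\theta)\to+\infty$ as $\theta\uparrow\theta_T$. Hence there is $\vartheta_T\in(\vartheta_0,\theta_T)$ with $L_T'(\vartheta_T)=Tx$. Introduce the probability measure
$$
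\widetilde\pi_T(\rd y):=\re^{T\vartheta_Ty-L_T(\vartheta_T)}\pi_T(\rd y).
$$

We use Landau's lemma \cite[Section~3.9, Lemma~$\alpha$]{Tit}. It states that if $f$ is holomorphic and $|f(z)/f(0)|<\re^M$ in $|z|\leqslant R$, with $M>1$, then
$$
\Big|\frac{f'(z)}{f(z)}-\sum_j\frac1{z-z_j}\Big|\leqslant\frac{c_0M}{R},\qquad|z|\leqslant\frac R4.
$$
Here, $c_0$ is an absolute constant, and the $z_j$ are the zeros of $f$ in $|z|\leqslant\frac R2$, counted with multiplicity.

Fix $R$ so that the disc $|z|\leqslant\frac R4$ contains the complex $\frac\pi{4h}$-neighbourhood $\Omega$ of the segment $S:=[\vartheta_0-1,\theta_c+1]$. By (\ref{Dbound}), the lemma applies to $D_T$ with $M=O(T)$, and Jensen's formula shows that there are $O(T)$ zeros in $|z|\leqslant\frac R2$. By Lemma~\ref{lem:strip}, the nonreal ones are at a distance of at least $\frac\pi{4h}$ from $\Omega$, so their total contribution is $O(T)$. Therefore,
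\begin{equation}\label{split}
L_T'(\theta)=\frac12\sum_j\frac1{z_j-\theta}+Tv_T(\theta),\qquad\theta\in S,\quad\theta<\theta_T.
\end{equation}
The sum is now over finitely many real zeros $z_j\geqslant\theta_T$, and $v_T$ is holomorphic and bounded in $\Omega$ uniformly in large $T$. By Cauchy's estimate, $v_T'$ is uniformly bounded on $S$.

Arrange the numbers $b_j:=\frac1{T(z_j-\vartheta_T)}>0$ in nonincreasing order and pad the sequence with zeros. By (\ref{split}), the sum $\sum_jb_j=2(x-v_T(\vartheta_T))$ is bounded, and so $b_j=O(1/j)$ uniformly in $T$. Integration of (\ref{split}) gives, for every fixed $s\geqslant0$,
\begin{equation}\label{Lap}
\ln\int\re^{-s(y-x)}\widetilde\pi_T(\rd y)=L_T(\vartheta_T-\tfrac sT)-L_T(\vartheta_T)+sx=\frac12\sum_j\big(sb_j-\ln(1+sb_j)\big)+O(1/T).
\end{equation}

Any sequence of horizons tending to infinity has a subsequence along which $\vartheta_T\to\vartheta\in[\vartheta_0,\theta_c]$ and $b_j\to\beta_j$ for every $j$, with $\sum_j\beta_j<+\infty$. Since $0\leqslant u-\ln(1+u)\leqslant\frac12u^2$ for $u\geqslant0$, dominated convergence applies to (\ref{Lap}). By the continuity theorem for Laplace transforms, $\widetilde\pi_T$ converges weakly along the subsequence to the law of $x+\zeta$, where
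$$
\zeta:=\frac12\sum_j\beta_j(\gamma_j^2-1)
$$
and the $\gamma_j$ are independent standard normal variables.

For any $\eps>0$, the event $|\zeta|<\eps$ has positive probability. Indeed, a sufficiently remote tail of the series lies in $(-\frac\eps2,\frac\eps2)$ with positive probability by Chebyshev's inequality, and so does the independent finite sum preceding it. Hence, $\widetilde\pi_T(U)$ is eventually bounded away from zero for $U:=(x-\eps,x+\eps)$. Moreover,
$$
\pi_T(U)\geqslant\re^{L_T(\vartheta_T)-T\vartheta_Tx-T|\vartheta_T|\eps}\,\widetilde\pi_T(U).
$$
The function $L_T$ is nondecreasing because $Q_T\succcurlyeq0$. Thus, for any $\theta<\vartheta$, along the subsequence,
$$
\liminf\tfrac1T\ln\pi_T(U)\geqslant\Upsilon(\theta)-\vartheta x-|\vartheta|\eps\geqslant-\cR(x)-(\vartheta-\theta)x-|\vartheta|\eps.
$$
Let $\theta\uparrow\vartheta$. The original sequence was arbitrary and $|\vartheta|\leqslant\max(|\vartheta_0|,\theta_c)$, so letting $\eps\downarrow0$ proves the lower bound.
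\end{proof}

\section{\bf A two-cavity counterexample to the frequency-domain condition}\label{sec:ex}

Let $X=(\xi_1,\xi_2,\eta_1,\eta_2)^\rT$ consist of the positions and momenta of two modes, so that $\Theta=\frac12\bJ\ox I_2$. For $m=6$ and $\eps\geqslant0$, put
\begin{equation}\label{ex}
A=I_2\ox a,\quad B=I_2\ox b,\quad C=\mathrm{diag}(1,\eps,\eps,1),\quad
a:=\begin{bmatrix}-1-\eps^2&0\\2&-1-\eps^2\end{bmatrix},\quad
b:=\begin{bmatrix}1&\eps&0\\-1&0&\eps\end{bmatrix}.
\end{equation}
The matrix $A$ is Hurwitz. The identity $\frac12(a+a^\rT)+bb^\rT=0$ gives the second equality in (\ref{dX}) and $P_0=\frac12I_4$. For $\eps>0$, the conditions (\ref{nondeg}) hold, since $BJB^\rT=\bJ\ox(bb^\rT)$. For $\eps=0$, the system is a cascade of two identical cavities in the vacuum state, and $Q_T=\int_0^T(\xi_1^2+\eta_2^2)\rd t$.

\begin{thm}\label{th:ex}
For the oscillator (\ref{ex}) with $\eps=0$,
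\begin{equation}\label{exres}
\theta_\mR=+\infty,\qquad\Upsilon(\theta)=\tfrac\theta2,\qquad1\leqslant\theta_c\leqslant2\ln3,
\end{equation}
and $\cR(x)=\theta_c(x-\frac12)$ for $x\geqslant\frac12$. Furthermore, let $2\ln3<\theta'<\theta''<+\infty$. For all sufficiently small $\eps>0$ and all $\theta\in[\theta',\theta'']$, the conditions (\ref{old}) and (\ref{nondeg}) hold, whereas $\Xi_T(\theta)=+\infty$ for all sufficiently large $T$.\hfill$\square$
\end{thm}
\begin{proof}
By (\ref{Lam}) and (\ref{Pk}), for $\tau\geqslant0$,
\begin{equation}\label{exker}
P(\tau)+i\Lambda(\tau)=\tfrac12\re^{-(1+\eps^2)\tau}\,C\Big((I_2+i\bJ)\ox\begin{bmatrix}1&0\\2\tau&1\end{bmatrix}\Big)C.
\end{equation}
Let $\eps=0$, and discard the two zero components of $Y$. With $v(\tau):=\tau\re^{-\tau}$ for $\tau\geqslant0$ and $v(\tau):=0$ otherwise,
$$
P(\tau)=\tfrac12\re^{-|\tau|}I_2,\quad
\Lambda(\tau)=\begin{bmatrix}0&v(-\tau)\\-v(\tau)&0\end{bmatrix},\quad
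\Phi=\frac{I_2}{1+\lambda^2},\quad
\Psi=\begin{bmatrix}0&(1-i\lambda)^{-2}\\-(1+i\lambda)^{-2}&0\end{bmatrix}.
$$
Thus $h=1$, whence $\theta_c\geqslant1$. Also $|\Psi|=\Phi$, so that $r_\mR(\theta)=\tanh\theta<1$ for all $\theta>0$. The matrix in (\ref{Ups}) is $\re^{-\theta\Phi}$, which gives $\Upsilon(\theta)=\frac\theta2$.

Consider the unit vector $f(t):=(0,\sqrt2\re^{-t})^\rT$ on $[0,+\infty)$. Direct integration gives
$$
\bra f,\cP_+f\ket=\int_0^{+\infty}\!\!\!\int_0^{+\infty}\re^{-s-t-|s-t|}\rd s\,\rd t=\tfrac12,\qquad
\int_s^{+\infty}v(t-s)\re^{-t}\rd t=\tfrac14\re^{-s},
$$
and the second equality shows that $\|\cH_+f\|=\frac14$. The function $u\mapsto\sqrt u\coth(\theta\sqrt u)$ is concave on $[0,+\infty)$, since $z\coth z=1+2\sum_{k\geqslant1}\frac{z^2}{z^2+\pi^2k^2}$. By (\ref{r}), $\cP_+\preccurlyeq r_+(\theta)(\theta\cK_+)^{-1}$. Jensen's inequality for the spectral measure of $\cH_+^2$ at $f$ therefore yields
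$$
\tfrac12\leqslant r_+(\theta)\bra f,\cH_+\coth(\theta\cH_+)f\ket\leqslant\tfrac14r_+(\theta)\coth\tfrac\theta4.
$$
Hence $r_+(\theta)\geqslant2\tanh\frac\theta4$, which exceeds $1$ for $\theta>2\ln3$. This proves (\ref{exres}), and the formula for $\cR$ follows from (\ref{rate}).

The kernels (\ref{exker}) are continuous in $\eps$ in the $L^1$ norm. By Young's inequality, $\cP_\Delta$ and $\cH_\Delta$ are continuous in $\eps$ in the operator norm, and so $r_\Delta(\theta)$ is continuous in $\eps$. The inequalities $r_+(\theta')>1>r_\mR(\theta'')$ thus persist for small $\eps>0$. It remains to use the monotonicity in $\theta$ and Theorem~\ref{th:lim}.
\end{proof}

Consequently, \cite[Theorem~1]{freq} does not hold throughout the range (\ref{old}), and the ratio $\theta_\mR/\theta_c$ is unbounded even among two-mode oscillators satisfying (\ref{nondeg}). By the same continuity argument, the failure survives small admissible perturbations of $A$, $B$, $C$.

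The difference also affects tail estimates. For $\eps=0$, the Legendre transform of (\ref{Ups}) over the range (\ref{old}) would predict that $\pi_T([x,+\infty))$ decays faster than any exponential for $x>\frac12$. The actual decay rate is at most $(2\ln3)(x-\frac12)$. On the other hand, Theorems~\ref{th:lim} and \ref{th:exp} justify the use of (\ref{Ups}) whenever $\theta<\theta_c$, and in particular under the classical condition $\theta\|F\|_\infty^2<1$.

\section{\bf State-space computation of the threshold}\label{sec:comp}

Lambert's continued fraction \cite{Wall} for $\tanhc z$ has the convergents
\begin{equation}\label{tN}
t_N(z)=1\big/\big(1+z^2/(3+z^2/(5+\cdots+z^2/(2N-1)))\big)=\be^\rT(I_N-zS_N)^{-1}\be,
\end{equation}
with $t_1=1$. Here, $\be:=(1,0,\ldots,0)^\rT$, and $S_N$ is the real antisymmetric tridiagonal matrix with the $(k,k+1)$ entries $(4k^2-1)^{-1/2}$. The second equality follows by taking successive Schur complements.

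For real $z$, the odd convergents bound $\tanhc z$ from above and the even ones from below. The denominator of the $N$th convergent is at least $(2N-1)!!$, so that $|t_{N+1}-t_N|\leqslant\frac{z^{2N}}{(2N-1)!!(2N+1)!!}$. Let $r_\Delta^{[N]}$ be defined by the last expression for $r_\Delta$ in (\ref{r}), with $t_N(\theta\cH_\Delta)$ in place of $\cK_\Delta$. Then
\begin{equation}\label{bracket}
r_\Delta^{[2k]}\leqslant r_\Delta\leqslant r_\Delta^{[2k-1]},\qquad
|r_\Delta-r_\Delta^{[N]}|\leqslant\frac{(\theta h)^{2N+1}}{(2N-1)!!\,(2N+1)!!}.
\end{equation}
Thus, a positive $\theta$ is below $\theta_c$ if and only if $\max(r_+^{[N]},r_-^{[N]})<1$ for some odd $N$. It is above $\theta_c$ if and only if this maximum exceeds $1$ for some even $N$.

The quantity $r_\mR^{[N]}=\theta\sup_\lambda\lambda_{\max}(\Phi\,t_N(i\theta\Psi))$ involves only a rational matrix function. The half-line quantities can be found by the state-space method for Wiener--Hopf equations \cite{BGK}. For $\mu>0$, put
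$$
\sA:=I_N\ox A,\qquad\sC:=I_N\ox C,\qquad
\Gamma:=\theta\big(\tfrac1\mu\be\be^\rT\ox P_0+iS_N\ox\Theta\big),\qquad
\sH(\mu):=\begin{bmatrix}\sA&-\sA\Gamma-\Gamma\sA^\rT\\-\sC^\rT\sC&-\sA^\rT\end{bmatrix}.
$$

\begin{thm}\label{th:comp}
For $\theta>0$, the number $r_+^{[N]}$ is the largest of $r_\mR^{[N]}$ and those $\mu>r_\mR^{[N]}$ for which the stable invariant subspace of $\sH(\mu)$ contains a nonzero vector $(x,y)$ with $x=\Gamma y$. The same holds for $r_-^{[N]}$, with the antistable subspace and the condition $y=0$.\hfill$\square$
\end{thm}
\begin{proof}
The operators $\cP_\mR-\cP_+\oplus\cP_-$ and $\cH_\mR-\cH_+\oplus\cH_-$ are Hilbert--Schmidt, since the kernels decay exponentially. Hence, the operator $\theta\sqrt{\cP_\Delta}t_N(\theta\cH_\Delta)\sqrt{\cP_\Delta}$ for $\Delta=\mR$ differs by a compact operator from the direct sum of its two half-line versions. By Weyl's theorem, the spectra of the latter above $r_\mR^{[N]}$ consist of eigenvalues. It suffices to characterise the positive eigenvalues $\mu$, which are those of $\theta\cP_\pm t_N(\theta\cH_\pm)$.

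The operator $S_N\ox\cH_\pm$ is skew self-adjoint. By (\ref{tN}), the substitutions $f=(\cI-\theta S_N\ox\cH_\pm)^{-1}(\be\ox g)$ and $g=\frac\theta\mu(\be^\rT\ox\cP_\pm)f$ give a bijection between the solutions of $\theta\cP_\pm t_N(\theta\cH_\pm)g=\mu g$ and those of
$$
f=\cG f,\qquad\cG:=\theta\big(\tfrac1\mu\be\be^\rT\ox\cP_\pm+S_N\ox\cH_\pm\big).
$$
By (\ref{Lam}) and (\ref{Pk}), $\cG f=\sC x$, where, with the integrals restricted to the half-line,
$$
y(t):=\int_{s>t}\re^{(s-t)\sA^\rT}\sC^\rT f(s)\rd s,\qquad
x(t):=\Gamma y(t)+\int_{s<t}\re^{(t-s)\sA}\Gamma\sC^\rT f(s)\rd s.
$$
Since $\sA$ is Hurwitz, $(x,y)$ is the unique square integrable solution of
$$
x'=\sA x-(\sA\Gamma+\Gamma\sA^\rT)y,\qquad y'=-\sA^\rT y-\sC^\rT f
$$
subject to $x(0)=\Gamma y(0)$ on $[0,+\infty)$, or $y(0)=0$ on $(-\infty,0]$. Nonzero solutions of $f=\cG f$ therefore correspond, through $f=\sC x$, to nonzero square integrable solutions of the linear system with the matrix $\sH(\mu)$ and the same boundary condition. Square integrability means that $(x(0),y(0))$ lies in the stable or antistable subspace, respectively.
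\end{proof}

\section{\bf Conclusion}\label{sec:conc}

We have extended the Girsanov type representation of the QEF to degenerate commutator kernels and all real risk sensitivity parameters, in a form which also detects divergence. In the invariant Gaussian state, the finiteness threshold has been shown to converge to the smaller of two half-line thresholds. This limit governs both the asymptotic expansion of the QEF and the large deviations of the cost, and it can be bracketed by matrix tests. A cascade of two cavities has shown that the frequency-domain condition is not a substitute for it. Controller synthesis based on (\ref{Ups}) therefore needs the additional check $\theta<\theta_c$ for the closed-loop system. We have not determined the asymptotics of the QEF at $\theta=\theta_c$, nor considered sign-indefinite costs.

\appendix
\section*{\bf Randomisation identity for finitely many quantum variables}
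\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

For one position-momentum pair and $\theta\geqslant0$, the following identity is \cite[Theorem~2]{girsanov}; it is closely related to Mehler's formula \cite{F}. We give a proof which covers both signs of $\theta$ and infinite expectations.

\begin{lem}\label{lem:rand}
Let $(\xi_k,\eta_k)$ be finitely many position-momentum pairs satisfying the Weyl CCRs. Let $y_l$ be finitely many self-adjoint operators whose spectral measures commute with each other and with those of the pairs. Then, for any state, any $\theta\in\mR$ and any $\omega_k>0$,
\begin{equation}\label{A1}
\bE\re^{\theta\sum_k\omega_k(\xi_k^2+\eta_k^2)+\frac\theta2\sum_ly_l^2}\prod_k\cosh(\theta\omega_k)
=\bM\bE\re^{\sqrt\theta\left(\sum_k\sigma_k(\alpha_k\xi_k+\beta_k\eta_k)+\sum_l\gamma_ly_l\right)}.
\end{equation}
Here, $\sigma_k:=\sqrt{2\omega_k\tanhc(\theta\omega_k)}$, and $\alpha_k$, $\beta_k$, $\gamma_l$ are independent standard normal random variables.\hfill$\square$
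\end{lem}
\begin{proof}
The integrands are positive for $\theta>0$ and bounded for $\theta\leqslant0$, which justifies the changes in the order of averaging below. By the Stone--von Neumann theorem, the Hilbert space is the tensor product of the Schr\"odinger space of the pairs and a space on which the $y_l$ act.

The rotation of the $k$th pair is implemented by $\re^{is(\xi_k^2+\eta_k^2)/2}$. Applying it to the state changes neither side of (\ref{A1}), since the law of $(\alpha_k,\beta_k)$ is rotation invariant. We can therefore average the state over all such rotations. The result has the form $\sum_{\mathbf j}|\mathbf j\ket\bra\mathbf j|\ox\rho_{\mathbf j}$, where $|\mathbf j\ket$ are products of number states and $\rho_{\mathbf j}\succcurlyeq0$. For each term, both sides of (\ref{A1}) factorise. The factors containing the $y_l$ agree by the scalar identity $\bM\re^{\sqrt\theta\gamma y}=\re^{\theta y^2/2}$.

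It remains to consider one pair in a number state $|j\ket$. Normal ordering gives
$$
\bra j|\re^{z\xi}|j\ket=\re^{z^2/4}\sum_{l=0}^j\binom jl\frac{(z^2/2)^l}{l!},\qquad z\in\mC.
$$
By rotation invariance, this applies to $\sqrt\theta\sigma(\alpha\xi+\beta\eta)$ with $z^2=4\tau u$. Here, $\tau:=\tanh(\theta\omega)\in(-1,1)$, and $u:=\frac12(\alpha^2+\beta^2)$ has the standard exponential distribution. The average is
$$
\sum_{l=0}^j\binom jl\frac{(2\tau)^l}{l!}\int_0^{+\infty}u^l\re^{-(1-\tau)u}\rd u=\frac{(1+\tau)^j}{(1-\tau)^{j+1}}=\re^{(2j+1)\theta\omega}\cosh(\theta\omega).
$$
Since $(\xi^2+\eta^2)|j\ket=(2j+1)|j\ket$, this proves (\ref{A1}).
\end{proof}

\end{document}
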